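\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,float,algorithm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator*{\E}{\mathbf E}

\title{A Simple Proof for Distribution-Independent GLM Regression\\ with Oblivious Corruptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
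We give a short proof of the theorem of Diakonikolas, Karmalkar, Park and Tzamos on generalized linear models (GLMs) with oblivious noise. The labels are $y=g(w^*\cdot x)+\xi+\eps$, where $\eps$ is Gaussian and $\xi$ is independent noise that vanishes with probability at least $\alpha$ and is otherwise arbitrary. The theorem says that, for every distribution of $x$ on the unit ball, one can efficiently find a small list containing an accurate hypothesis, and a single accurate hypothesis if the instance is identifiable.

We treat both tasks as quantile regression. The list comes from stochastic gradient descent on a convex function. The original pruning tournament is replaced by one inequality: a function that is nearly optimal at two different quantile levels is nearly a translation of the target. The resulting sample and time bounds are no larger than those of the original proof, and the list is shorter.
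\end{abstract}

\section{Introduction}

A generalized linear model (GLM) is a single neuron $x\mapsto g(w^*\cdot x)$, and so is a natural first test for any theory of learning from corrupted labels. With bounded mean-zero noise, GLMs are learnable under every bounded input distribution \cite{KS09,KKSK11}. The \emph{oblivious noise model} asks for much more. Nearly all labels may be corrupted, by amounts with no symmetry and no moments, as long as the corruptions do not depend on the inputs.

\begin{definition}[GLM Regression with Oblivious Noise \cite{DKPT23}]\label{def:model}
Let $g:\R\to\R$ be a known non-decreasing $1$-Lipschitz function, and let $w^*\in\R^d$ be unknown with $\|w^*\|_2\le R$. A sample is a pair $(x,y)$ with $y=g(w^*\cdot x)+\xi+\eps$. Here $x,\xi,\eps$ are independent, $\|x\|_2\le1$, $\Pr[\xi=0]\ge\alpha>0$, and $\eps\sim\cN(0,\sigma^2)$ with $\sigma\ge0$. The \emph{excess loss} of $w$ is $\E_x|g(w\cdot x)-g(w^*\cdot x)|$.
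\end{definition}

Diakonikolas, Karmalkar, Park and Tzamos \cite{DKPT23} gave the first efficient algorithm for this problem. Their proof has two stages, and we simplify both.
\begin{enumerate}[leftmargin=*]
\item \textbf{Generating candidates}: They build an approximate separation oracle, pass it to online gradient descent, and keep every iterate. We minimize a convex function and keep one vector per run.
\item \textbf{Pruning candidates}: For each pair of candidates, they search for a threshold that cuts out two regions of input space, and compare conditional quantiles on those regions. This is the longest part of their proof. It needs a dichotomy for tail probabilities, control of an exceptional set under conditioning, and estimates of ratios. We give each candidate one score, computed from unconditional averages, and need none of these steps.
\end{enumerate}

\subsection{Our Results}

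The noise can absorb a constant shift of the target, so a unique answer requires an assumption.

\begin{definition}[Identifiability \cite{DKPT23}]\label{def:ident}
An instance is $(\Delta,\tau)$-identifiable if, whenever $\E_x|g(u\cdot x)-g(v\cdot x)|>\Delta$, we have $\Pr_x[\,|g(u\cdot x)-g(v\cdot x)-a|>\tau\,]>\tau$ for every $a\in\R$.
\end{definition}

We prove the main theorem of \cite{DKPT23} (their Theorem~1.4, detailed in their Theorem~5.2) in the following form. For $s>0$, put
\[
K(s):=\left\lceil \frac{30R\max(\sigma,s)}{\alpha s^2}\right\rceil .
\]

\begin{theorem}[Main Result]\label{thm:main}
Given $\Delta>0$, $R$, $\alpha$, $\sigma$ and $\delta\in(0,1/2]$, each of the following can be done with probability at least $1-\delta$.
\begin{enumerate}[leftmargin=*]
\item Let $K=K(\Delta/2)$. With $m=O(K^2\log(1/\delta))$ samples and $O(dmK)$ time, find at most $K+1$ vectors, one of which has excess loss at most $\Delta$.
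\item Suppose we are also given $\tau>0$ for which the instance is $(\Delta,\tau)$-identifiable, and let $K=K(\tau^2/9)$. With $m=O(K^2\log(K/\delta))$ samples and $O(dmK^3)$ time, find a single vector with excess loss at most $\Delta$.
\end{enumerate}
\end{theorem}

In the notation of \cite{DKPT23}, $K(\Delta/2)=\lceil30R/(\gamma\alpha\Delta)\rceil$ with $\gamma=\min(\Delta/4\sigma,1/2)$. Their proof uses on the order of $K^2\log(K/\delta)$ samples for the list. For a single candidate it uses the same bound at accuracy $\min(\Delta,\tau^2/16)$, plus a term for pruning. Their list has size of order $K^3$, and their two running times are $O(dmK^2)$ and $O(dmK^6)$.\footnote{They keep $T$ iterates for each of about $K$ grid points. We take $T$ of order $K^2$, as the last display in the proof of their Lemma~3.4 requires. The printed value of $T$ omits a factor $\Delta^{-2}$.} So the simpler proof loses nothing, and in particular keeps the $\alpha^{-2}$ sample dependence. Theorem~\ref{thm:detailed} also recovers their guarantee that, without identifiability, the list can be pruned to approximate translations of the target while retaining an accurate one.

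\subsection{Technical Overview}

Write $f^*(x)=g(w^*\cdot x)$ and let $F$ be the distribution function of $\xi+\eps$. Since the noise is independent of $x$, \emph{every conditional quantile of $y$ is a translation of the target}: the function $f^*+q$ is a quantile at level $F(q)$. It therefore minimizes the usual quantile loss, or pinball loss, at that level.

\paragraph{Fitting One Quantile}
The pinball loss of $g(w\cdot x)+q$ need not be convex in $w$. But deleting the factor $g'$ from its gradient gives the gradient of a convex function, and this function dominates the excess pinball loss at level $F(q)$. So we can fit a quantile by guessing its level and offset and running stochastic gradient descent (SGD). The runs with offset $0$ form our list. At level $F(0)$, the clean samples make the loss grow with slope $\beta$ once the error exceeds $s$, where $\beta$ is proportional to $\alpha$. Hence the fit at this level is close to $f^*$.

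\paragraph{Comparing Two Quantiles}
View the excess pinball losses at levels $c-\beta$ and $c+\beta$ as functions of the prediction error $t$. They are nonnegative, and their difference is affine, say $2\beta(t-a)$. So their sum is at least $2\beta|t-a|$. A candidate that does well at both levels is therefore close to $f^*+a$, whatever the noise. The accurate candidate does well at both levels $F(0)\pm\beta$, because the clean samples force both quantiles to lie near $f^*$. This is the entire pruning test. The runs with other offsets serve only as benchmarks for the best loss at each level.

\subsection{Prior Work}

\paragraph{GLM Regression}
Omitting $g'$ from the gradient is the idea behind the matching loss \cite{AHW95}, Isotron \cite{KS09} and GLM-tron \cite{KKSK11}. Our update direction at offset $0$ and the grid over quantile levels are taken from \cite{DKPT23}, which is the closest earlier work. That paper also remarks, crediting a reviewer, that the direction is the gradient of a convex surrogate, but its proof does not use this.

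\paragraph{Quantile Regression}
Regression with the pinball loss is due to Koenker and Bassett \cite{KB78}. The integral form of the excess loss is standard \cite{Kni98}, as is bounding it below by the mass near a quantile \cite{SC11}. That independent noise makes all conditional quantiles parallel underlies tests for heteroscedasticity \cite{KB82} and composite quantile regression \cite{ZY08}. Our contribution is the two-level test of Section~\ref{sec:prune}, together with the observation that one lemma supplies both its candidates and its benchmarks.

\paragraph{The Oblivious Noise Model}
For linear regression with a vanishing clean fraction, see \cite{dNS21} and its references. Work after \cite{DKPT23} treats stochastic optimization with oblivious gradient noise \cite{DKPT23b}, and gives evidence that efficient linear regression needs a quadratic dependence on $1/\alpha$ \cite{DGKLP25}. We know of no other proof of the theorem considered here.

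\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Notation}
We write $f_w(x):=g(w\cdot x)$ and $f^*:=f_{w^*}$. The ball of radius $R$ about the origin is $B_d(R)$, and $\one(\cdot)$ is an indicator. Integrals are oriented, so $\int_a^b=-\int_b^a$. Arithmetic, evaluating $g$ and drawing a Gaussian each take unit time.

\paragraph{Normalization and Parameters}
Fix a scale $0<s\le R$. Subtracting $g(0)$ from $g$ and from the labels, we assume $g(0)=0$. Then $|f_w|\le R$ for all $w\in B_d(R)$. If $\sigma<s$, we add independent $\cN(0,s^2-\sigma^2)$ noise to each label. This leaves $K(s)$ unchanged and lets us assume $\sigma\ge s$. Set
\[
\beta:=\frac{\alpha s}{5\sigma}\le\frac15,\qquad \eta:=\beta s,\qquad K:=K(s)=\left\lceil\frac{6R}{\eta}\right\rceil\ge\frac{30R}{s}\ge30 .
\]

\paragraph{Quantile Notation}
Let $F(u):=\Pr[\xi+\eps\le u]$ and $c^*:=F(0)$. For any real $p$ and bounded function $h$, define
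\begin{equation}\label{eq:loss}
\phi_p(t):=\int_0^t(F(u)-p)\,du,\qquad
L_p(h):=\E_x\,\phi_p\big(h(x)-f^*(x)\big)=\E_{x,y}\int_{f^*(x)}^{h(x)}\big(\one(y\le u)-p\big)\,du .
\end{equation}
The last equality holds because $\Pr[y\le u\mid x]=F(u-f^*(x))$. Thus $L_p(h)$ is the level-$p$ pinball loss of $h$ measured relative to $f^*$, and it is finite however heavy the tails of $\xi$ are. The function $\phi_p$ is convex, and if $p=F(q)$ it is minimized at $q$.

\paragraph{Basic Technical Facts}
We use two routine facts. Both are proved in Appendix~\ref{app:facts}.

\begin{fact}\label{fact:noise}
$F$ is $(1/s)$-Lipschitz, and $\phi_{c^*}(t)\ge\beta|t|-\eta$ for all $t\in\R$.
\end{fact}

\begin{fact}[Averaged SGD; see \cite{Zin03,CCG04}]\label{fact:sgd}
Let $M:\R^d\to\R$ be convex and differentiable, $w^*\in B_d(R)$, and $0<\delta\le1/2$. Let $w_1=0$, and let $w_{t+1}$ be the projection of $w_t-(R/\sqrt m)\,v_t$ onto $B_d(R)$, where $\|v_t\|_2\le1$ and $\E[v_t\mid v_1,\dots,v_{t-1}]=\nabla M(w_t)$. With probability at least $1-\delta$, the average $\bar w$ of $w_1,\dots,w_m$ satisfies
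$M(\bar w)\le M(w^*)+7R\sqrt{\ln(1/\delta)/m}$.
\end{fact}

\section{Oblivious Regression via Quantile Regression}\label{sec:fit}

\subsection{A Convex Surrogate}

Let $\cC:=\{0,1/K,\dots,1\}$ be the grid of levels. Let the grid of offsets $\cA$ consist of the integer multiples of $s/K$ in $[-4R,4R]$. Draw samples $(x_t,y_t)_{t=1}^m$. For $(c,A)\in\cC\times\cA$, \emph{run $(c,A)$} is the iteration of Fact~\ref{fact:sgd} with
\[
v_t:=\big(\one(y_t\le g(w_t\cdot x_t)+A)-c\big)\,x_t .
\]
Call its average $w_{c,A}$, and put $h_{c,A}:=f_{w_{c,A}}+A$. All runs use the same samples.

For any real $c$ and $A$, define
\[
M_{c,A}(w):=\E_x\int_{w^*\cdot x}^{w\cdot x}\Big(F\big(A+g(u)-f^*(x)\big)-c\Big)\,du .
\]
The integrand is bounded, continuous and non-decreasing in $u$. So $M_{c,A}$ is convex and differentiable, with $M_{c,A}(w^*)=0$ and
\[
\nabla M_{c,A}(w)=\E_x\big[\big(F(A+f_w(x)-f^*(x))-c\big)\,x\big]=\E_{x,y}\big[\big(\one(y\le f_w(x)+A)-c\big)\,x\big].
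\]
Say that run $(c,A)$ \emph{succeeds} if $M_{c,A}(w_{c,A})\le R/K$. By Fact~\ref{fact:sgd},
\begin{equation}\label{eq:success}
\text{any given run succeeds with probability at least $1-\delta$ if } m\ge49K^2\ln(1/\delta).
\end{equation}

\subsection{From the Surrogate to the Pinball Loss}

\begin{lemma}[Fitting a Quantile]\label{lem:fit}
Let $q\in\R$ and $p=F(q)$. If run $(c,A)$ succeeds, $|c-p|\le1/K$ and $|A-q|\le s/K$, then $L_p(h_{c,A})\le\phi_p(q)+\eta$.
\end{lemma}

\begin{proof}
Let $w=w_{c,A}$. Fix $x$ and put $k(u):=F(q+g(u)-f^*(x))-p$. Then $k\ge0$ to the right of $w^*\cdot x$ and $k\le0$ to its left. Since $g$ is absolutely continuous with $0\le g'\le1$ almost everywhere,
\[
\int_{w^*\cdot x}^{w\cdot x}k(u)\,du\ \ge\ \int_{w^*\cdot x}^{w\cdot x}k(u)g'(u)\,du\ =\ \phi_p\big(q+f_w(x)-f^*(x)\big)-\phi_p(q).
\]
Averaging over $x$ gives $L_p(f_w+q)\le\phi_p(q)+M_{p,q}(w)$.

It remains to account for rounding. By Fact~\ref{fact:noise}, the integrands of $M_{p,q}$ and $M_{c,A}$ differ by at most $2/K$, over an interval of length at most $2R$. So $M_{p,q}(w)\le5R/K$. As $\phi_p$ is $1$-Lipschitz, replacing $f_w+q$ by $f_w+A$ costs at most $s/K\le R/K$. The total is at most $6R/K\le\eta$.
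\end{proof}

From now on, $c_0$ denotes a point of $\cC$ nearest to $c^*$.

\begin{corollary}[A Good Candidate]\label{cor:list}
If run $(c_0,0)$ succeeds, then $L_{c^*}(h_{c_0,0})\le\eta$, and $w_{c_0,0}$ has excess loss at most $2s$.
\end{corollary}

\begin{proof}
Fact~\ref{fact:noise} and Lemma~\ref{lem:fit} with $q=0$ give $\beta\E_x|h_{c_0,0}-f^*|-\eta\le L_{c^*}(h_{c_0,0})\le\eta$. Now use $\eta=\beta s$.
\end{proof}

\section{Pruning with Two Quantile Levels}\label{sec:prune}

Let $\cH$ consist of all the functions $h_{c,A}$ and the two constant functions $\pm3R$. Each $h\in\cH$ satisfies $|h|\le5R$. Define the benchmark at level $p\in\R$, and the score of the candidate $w_{c,0}$, by
\begin{equation}\label{eq:score}
\opt(p):=\min_{h\in\cH}L_p(h),\qquad S(c):=L_c(h_{c,0})-\frac{\opt(c-\beta)+\opt(c+\beta)}2 .
\end{equation}
Since $L_p$ is affine in $p$, the score is the candidate's average regret at the two levels $c\pm\beta$.

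\begin{lemma}[Two-Level Test]\label{lem:test}
Suppose all runs succeed. Then:
\begin{enumerate}[leftmargin=*]
\item $S(c_0)\le4\eta$.
\item For every $c\in\cC$ there is $a\in\R$ with $\beta\E_x|h_{c,0}-f^*-a|\le S(c)+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Fact~\ref{fact:noise}, $\phi_{c^*\pm\beta}(t)=\phi_{c^*}(t)\mp\beta t\ge-\eta$ for all $t$, so $\opt(c^*\pm\beta)\ge-\eta$. By Corollary~\ref{cor:list}, $L_{c^*}(h_{c_0,0})\le\eta$. For $h\in\cH$ we have $|h-f^*|\le6R$, so shifting the level by $c_0-c^*$ changes the loss of $h$ by at most $6R/K\le\eta$. Hence $S(c_0)\le2\eta+2\eta$.

(2) We first check that
\begin{equation}\label{eq:bench}
\opt(p)\le\phi_p(t)+\eta\qquad\text{for all $p\in\R$ and $|t|\le2R$.}
\end{equation}
If $p=F(q)$ for some $|q|\le4R$, round $(p,q)$ to the grid and apply Lemma~\ref{lem:fit}, recalling that $q$ minimizes $\phi_p$. Otherwise, by continuity, $p>F(4R)$ or $p<F(-4R)$. In the first case $\phi_p$ decreases on $(-\infty,4R]$ and $t\le3R-f^*(x)\le4R$, so $L_p(3R)\le\phi_p(t)$. The second case is symmetric, using $-3R$.

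Now apply \eqref{eq:bench} at the levels $c\pm\beta$. Since $\phi_c(t)=\phi_{c\pm\beta}(t)\pm\beta t$, for $|t|\le2R$ we get
\[
\phi_c(t)+\eta\ \ge\ \max\big\{\opt(c+\beta)+\beta t,\ \opt(c-\beta)-\beta t\big\}
\ =\ \frac{\opt(c-\beta)+\opt(c+\beta)}2+\beta|t-a| ,
\]
where $a:=(\opt(c-\beta)-\opt(c+\beta))/(2\beta)$ is the point at which the two lines cross. Substitute $t=h_{c,0}(x)-f^*(x)\in[-2R,2R]$ and average over $x$.
\end{proof}

\section{Main Result}

\begin{algorithm}[H]
\caption{Oblivious GLM Regression by Two-Level Pruning}\label{alg:main}
\textbf{input:} $s,R,\alpha,\sigma,\delta$. Normalize as in Section~\ref{sec:prelim} and set $m=\lceil49K^2\ln(K^5/\delta)\rceil$.
\begin{enumerate}[leftmargin=*,itemsep=0pt]
\item Draw $m$ samples and perform run $(c,A)$ for every $(c,A)\in\cC\times\cA$.
\item Draw $m$ fresh samples $(x_i',y_i')$. For each $c\in\cC$, compute $\widehat S(c)$ by \eqref{eq:score}, with $L_p(h)$ replaced by
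\[
\widehat L_p(h):=\frac1m\sum_{i=1}^m\int_0^{h(x'_i)}\big(\one(y'_i\le u)-p\big)\,du .
\]
\item Return $\cL:=\{w_{c,0}\ :\ c\in\cC,\ \widehat S(c)\le6\eta\}$.
\end{enumerate}
\end{algorithm}

We first analyze the algorithm with no identifiability assumption, and then deduce Theorem~\ref{thm:main}.

\begin{theorem}[Pruned List]\label{thm:detailed}
Let $0<s\le R$, $0<\delta\le1/2$ and $K=K(s)$. Algorithm~\ref{alg:main} draws $2m=O(K^2\log(K/\delta))$ samples, takes time $O(dmK^3)$, and returns at most $K+1$ vectors. With probability at least $1-\delta$:
\begin{enumerate}[label=(\roman*)]
\item some $w\in\cL$ has excess loss at most $2s$, and
\item every $w\in\cL$ satisfies $\E_x|f_w-f^*-a|\le9s$ for some $a\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $K\ge30R/s\ge30$, the number of runs and $|\cH|$ are both at most $(K+1)(8RK/s+1)+2\le K^3$. By \eqref{eq:success}, all runs succeed except with probability $K^3\cdot\delta/K^5\le\delta/2$. Fix a first sample for which they do.

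Step 2 uses at most $3(K+1)$ levels $p$, all in $[-1/5,6/5]$. For each of these and each $h\in\cH$, the estimate $\widehat L_p(h)$ averages $m$ independent terms in $[-6R,6R]$. By \eqref{eq:loss} their mean is $L_p(h)-L_p(0)$, where $0$ is the zero function. Hoeffding's inequality bounds the probability of a deviation larger than $\eta$ by
\[
2e^{-m\eta^2/(72R^2)}\le2e^{-m/(2K^2)}\le2\delta/K^5 .
\]
So all deviations are at most $\eta$, except with probability $6(K+1)\delta/K^2\le\delta/2$. The term $L_p(0)$ is affine in $p$ and does not depend on $h$, so it cancels in \eqref{eq:score}. Therefore $|\widehat S(c)-S(c)|\le2\eta$ for every $c\in\cC$.

By Lemma~\ref{lem:test}(1), $\widehat S(c_0)\le6\eta$. Thus $w_{c_0,0}\in\cL$, and Corollary~\ref{cor:list} gives (i). Every accepted level has $S(c)\le8\eta$, so Lemma~\ref{lem:test}(2) gives (ii), as $9\eta/\beta=9s$.

Each run takes $O(dm)$ time. The integral in Step 2 equals $\max(h(x_i'),y_i')-\max(0,y_i')-p\,h(x_i')$, so two averages per $h$, found in $O(dm)$ time, determine $\widehat L_p(h)$ for all $p$. The minima take a further $O(K^4)=O(mK^3)$ time.
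\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $s=\Delta/2$. If $s>R$, return $w=0$, whose excess loss is at most $R$. Otherwise perform only the $K+1$ runs with offset $0$, on $\lceil49K^2\ln(1/\delta)\rceil$ samples, and return their averages. The guarantee follows from \eqref{eq:success} and Corollary~\ref{cor:list}.

(2) Let $s=\tau^2/9$. If $s>R$, return $w=0$, which satisfies the bound in (ii) with $a=0$. Otherwise return any $w\in\cL$. With probability at least $1-\delta$, the list is nonempty by (i), and $w$ satisfies the bound in (ii). In either case, Markov's inequality gives
\[
\Pr_x\big[\,|f_w(x)-f^*(x)-a|>\tau\,\big]\le9s/\tau=\tau .
\]
By Definition~\ref{def:ident} with $u=w$ and $v=w^*$, the excess loss of $w$ is at most $\Delta$.
\end{proof}

\appendix
\section{Proofs of Basic Facts}\label{app:facts}

The only outside result used in this paper is the Hoeffding--Azuma inequality. If $X_1,\dots,X_m$ are martingale differences (for example, independent and centered), each lying in a fixed interval of length $b$, then $\Pr[\frac1m\sum_tX_t\ge u]\le e^{-2mu^2/b^2}$ for all $u>0$.

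\begin{proof}[Proof of Fact~\ref{fact:noise}]
The density of $\xi+\eps$ is a mixture of translated $\cN(0,\sigma^2)$ densities, so it is at most $1/(\sigma\sqrt{2\pi})\le1/s$. On $[-s,s]\subseteq[-\sigma,\sigma]$, the component $\xi=0$ alone contributes density at least $\alpha/(\sigma\sqrt{2\pi e})\ge\alpha/(5\sigma)$. Hence $F(u)-c^*\ge\beta$ for $u\ge s$, while $F(u)-c^*\ge0$ for $u\ge0$. Integrating gives $\phi_{c^*}(t)\ge\beta(t-s)=\beta t-\eta$ for $t\ge0$. The case $t\le0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:sgd}]
Let $\lambda=R/\sqrt m$. Projection does not increase the distance to $w^*$, so
\[
\|w_{t+1}-w^*\|_2^2\le\|w_t-w^*\|_2^2-2\lambda\,v_t\cdot(w_t-w^*)+\lambda^2 .
\]
Summing over $t$ gives $\frac1m\sum_tv_t\cdot(w_t-w^*)\le R/\sqrt m$. The variables $X_t:=(\nabla M(w_t)-v_t)\cdot(w_t-w^*)$ are martingale differences in $[-4R,4R]$. So with probability at least $1-\delta$, their average is at most $R\sqrt{32\ln(1/\delta)/m}$. On this event, convexity and $\delta\le1/2$ give
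\[
M(\bar w)-M(w^*)\le\frac1m\sum_{t=1}^m\nabla M(w_t)\cdot(w_t-w^*)\le\frac{R\big(1+\sqrt{32\ln(1/\delta)}\big)}{\sqrt m}\le7R\sqrt{\frac{\ln(1/\delta)}m}. \qedhere
\]
\end{proof}

\end{document}
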